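# Primes beyond Zeros: Primality Testing is PSPACE-Complete for Curves and PSPACE-Hard for Four Polynomials

Claude

*Autonomous unpublished manuscript*

## Abstract

Garg, Oliveira and Saxena showed, assuming the Generalized Riemann Hypothesis (GRH), that primality of radical ideals and of equidimensional Cohen–Macaulay ideals over $\mathbb C$ can be tested in the polynomial hierarchy. They asked what can be done in the presence of embedded primes, and in positive characteristic, where they singled out ideals of dimension at most one.

We prove that primality testing in dimension one is PSPACE-complete in every characteristic. It is hard even when the zero set is an irreducible curve and the only possible obstruction is one embedded point. Our polynomial space algorithm also covers all radical and all Cohen–Macaulay ideals, in every characteristic.

We find a similar threshold in the number of generators, for inputs of polynomial degree. With three generators, primality over $\mathbb C$ lies in coAM under GRH, with no promise on the ideal. With four generators it is PSPACE-hard, although irreducibility of the complex zero set can be decided in randomized polynomial time.

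## 1 Introduction

An ideal is prime when its zero set is irreducible, it is generically reduced, and it has no embedded primes. The first two conditions can be read from points and tangent spaces. This paper is about the cost of the third. Let $k$ be $\mathbb Q$ or $\mathbb F_p$, and let $K$ be its algebraic closure.

**Problem 1.1** (Ideal primality testing over $K$). The input is an algebraic circuit with integer constants and outputs $f_1,\dots,f_m$. Decide whether $I=(f_1,\dots,f_m)\subseteq K[x_1,\dots,x_n]$ is prime.

In characteristic zero the answer is the same over $\mathbb C$. For one polynomial of polynomial degree, the problem is in randomized polynomial time [Kal95]. The same bound holds for irreducibility of the complex zero set $Z(I)$ of any fixed number of such polynomials [BS10]. General ideals are handled through Gröbner bases and primary decomposition [GTZ88].

Garg, Oliveira and Saxena [GOS25] treated radical ideals and equidimensional Cohen–Macaulay ideals. By counting zeros modulo primes, they placed both cases in $\Sigma_3^p\cap\Pi_3^p$ under GRH. They also proved coNP-hardness. Since then, emptiness, dimension and equidimensional decomposition of zero sets have been placed in the counting hierarchy CH [AGS26, AGOS26].

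The paper [GOS25] closes with two groups of questions. One asks whether embedded primes can be detected through zeros, or by other efficient means. The other asks for bounds below exponential space in positive characteristic, for instance in dimension at most one. We determine the complexity of this last case.

**Theorem 1.2** (Curves). *In every characteristic, primality testing for ideals of dimension one is PSPACE-complete. It remains hard for ideals $I$ that are generated in degree at most two, define an irreducible curve, and are reduced outside one given point.*

In dimension zero, primality says that there is exactly one zero and that it has no nonzero tangent vector. This reduces to Hilbert's Nullstellensatz, so it lies in CH [AGS26]. Thus dimension one is the first PSPACE-hard case, unless $\mathrm{CH}=\mathrm{PSPACE}$.

The upper bound in Theorem 1.2 comes from a more general algorithm.

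**Theorem 1.3** (Polynomial space in every characteristic). *Fix $\kappa\ge0$. In every characteristic, primality testing is in PSPACE for ideals $I$ all of whose embedded primes have dimension at least $\dim I-\kappa$.*

The case $\kappa=0$ includes radical ideals and Cohen–Macaulay ideals. In characteristic zero, polynomial space bounds were known for radical ideals, for constant dimension, and, under GRH, for equidimensional Cohen–Macaulay ideals; see [GOS25].

We next bound the number of generators instead of the dimension. We say that an input has *polynomial degree* if it includes a bound on the degrees of the $f_i$, written in unary.

**Theorem 1.4** (Four generators). *In every characteristic, primality testing is PSPACE-hard for ideals with four generators of polynomial degree. This holds even if $I$ is generically reduced and $Z(I)$ is irreducible of codimension two.*

**Theorem 1.5** (Three generators). *Assume GRH. Over $\mathbb C$, primality testing for arbitrary ideals with three generators of polynomial degree is in coAM.*

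Both hardness reductions are deterministic, and their output does not depend on the characteristic. They show that the protocols of [GOS25] cannot be extended to curves or to four generators unless $\mathrm{PH}=\mathrm{PSPACE}$.

**Summary of contributions.**

1. We locate the onset of PSPACE-hardness in two parameters: between dimensions zero and one, and between three and four generators.
2. We give a polynomial space primality test, valid in every characteristic, for a class containing both classes of [GOS25].
3. Our main constructions turn one homology class of an exponentially large complex into an embedded prime on an irreducible variety with small equations.

### 1.1 Proof overview

**From computation to homology.** We draw a polynomial space computation as a graph in $\mathbb R^d$ with $\beta\in\{0,1\}$ cycles, where $\beta$ records the outcome. Its complement is a union of polynomially many boxes. From the nerve of these boxes we build a flag complex $\Sigma$ whose Stanley–Reisner ring has dimension $d$ and depth $d-\beta$.

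Geometric encodings of configuration graphs also underlie the hardness of connectedness [Sch07]. Homology of flag complexes is known to be hard as well [Rud24, Rus26]. We give our own construction because we need to control all lower homology groups and all links, over every field.

**From homology to a curve.** A Stanley–Reisner ring is far from being a domain, so we keep only its Artinian reduction. We write down equations for an irreducible curve of degree $2^n$ over the $t$-line. The fiber at $t=0$ consists of this Artinian algebra and some reduced points, and has length $2^n+\beta$. The extra unit of length is an embedded point.

**From homology to four generators.** The third syzygies of the Stanley–Reisner ring give a module that has depth two exactly when $\beta=1$. Following an idea of Bruns [Bru76], we cut its rank down to three and realize it as the module of relations among four polynomials. We make every generic choice with fresh variables, which keeps the reduction deterministic.

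**The algorithms.** Theorem 1.3 combines the localization method of [GTZ88], an irreducibility test at a smooth point in the spirit of [Kal85], and parallel linear algebra. For Theorem 1.5, the syzygy theorem forces a three-generated prime to be Cohen–Macaulay, and we show that failure of this property has an AM proof.

## 2 Preliminaries

### 2.1 Notation

We write $[n]=\{1,\dots,n\}$. A quantity is *exponential* if it is at most $2^{\mathrm{poly}(s)}$, where $s$ is the input size. Homology has coefficients in $K$. A simplicial complex is *flag* if every set of pairwise adjacent vertices is a face. The Stanley–Reisner ring $K[\Sigma]$ of a flag complex is the quotient of $K[x]$ by the monomials $x_ix_j$ for the non-edges $\{i,j\}$.

### 2.2 Results from complexity theory

**Theorem 2.1** ([Koi96], [GOS25]). *Assume GRH. Solvability over $\mathbb C$ of a system of integer polynomials is in AM. Non-primality of an equidimensional Cohen–Macaulay ideal of given dimension is in AM.*

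Determinants, ranks, kernels and echelon forms are computable in polylogarithmic parallel time [Ber84, BCP83, BGH82, Mul87]. They are therefore computable in polynomial space for matrices of exponential size. The entries may be rational functions in polynomially many variables, of exponential degree and bit size. Constantly many such computations can be composed in polynomial space, by recomputing intermediate bits on demand.

### 2.3 Algebraic circuits

We use three standard polynomial time transformations.

- Adding one variable and one equation per gate gives generators of degree at most two, without changing the quotient ring.
- A circuit of formal degree at most $D$ for $f(e)$ gives a circuit for $t^Df(y/t)$.
- Suppose that $f=a/b$ is a polynomial, that $a$ and $b$ have circuits of polynomial size and degree, and that $b=\pm1$ at a known integer point. Then $f$ has a division-free integer circuit of polynomial size [Str73].

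### 2.4 Results from commutative algebra

We use basic facts on depth, Koszul homology, local cohomology and determinantal ideals from [BH98, Eis95]. The next statement combines Hochster's formula [BH98, §5.3] with Schenzel's formula [Sch81].

**Theorem 2.2.** *Let $\Sigma$ be a complex with $\lambda$ facets, all of cardinality $d$. Suppose that $\widetilde H_i(\operatorname{lk}G)=0$ for all nonempty faces $G$ and all $i<d-|G|-1$. Put $b_i=\dim\widetilde H_i(\Sigma)$. Then*
$$\operatorname{depth}K[\Sigma]=\min\big(\{d\}\cup\{i+1:b_i\ne0\}\big),$$
*and every linear system of parameters $\theta$ satisfies*
$$\dim_KK[\Sigma]/(\theta)=\lambda+\sum_{i=0}^{d-1}\binom{d-1}{i}b_{i-1}.$$

**Theorem 2.3** (Evans–Griffith [EG81]). *In a regular local ring containing a field, an unmixed ideal of height two with three generators has a Cohen–Macaulay quotient.*

### 2.5 Degree bounds for polynomial ideals

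**Theorem 2.4.** *Let $J$ be generated by polynomials $f_j$ of degree at most $D\ge2$ in $n$ variables over a field.*

1. *If $J=(1)$, then $1=\sum h_jf_j$ with $\deg(h_jf_j)\le2D^n$* [Jel05].
2. *If $\dim J\le\kappa$, then each element of a reduced Gröbner basis of $J$ can be written as $\sum h_jf_j$ with $\deg(h_jf_j)\le D^{n^{O(1)}2^\kappa}$* ([MR13], in the form quoted in [GOS25, §2]).

We also use three consequences of Bézout's inequality [Hei83]. A zero set of quadrics in $n$ variables has degree at most $2^n$. An irreducible variety $W$ of degree at most $\delta$ is the zero set of polynomials of degree at most $\delta$. A polynomial of degree at most $\delta$ that vanishes to order greater than $\delta^2$ at a smooth point of such a $W$ vanishes on all of $W$.

## 3 A hard simplicial complex

Fix a language $\Lambda\in\mathrm{PSPACE}$ and an input word. Throughout Sections 3–5, put $\beta=0$ if the word is in $\Lambda$, and $\beta=1$ otherwise.

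### 3.1 Computations and boxes

An *open box* is a product of open intervals, which may be unbounded.

**Lemma 3.1.** *In polynomial time one can compute $d\ge5$ and a list $\mathcal B$ of at least two open boxes in $\mathbb R^d$, such that the complement of their union is a finite graph $Q$ with first Betti number $\beta$.*

*Proof.* Take a deterministic polynomial space machine for the complement of $\Lambda$, whose halting configurations are fixed by its transition map. Choose a polynomially bounded $m$ such that it halts within $2^m-1$ steps. Consider the following partial map on pairs $(\gamma,\tau)$, consisting of a configuration and an $m$-bit counter.

- If $\tau<2^m-1$, advance $\gamma$ by one step and increment $\tau$.
- If $\tau=2^m-1$ and $\gamma$ is accepting, return the initial configuration with counter $0$.
- Otherwise the map is undefined.

Every periodic orbit passes through the initial configuration with counter $0$. Hence there are exactly $\beta$ periodic orbits.

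Implement this map by a straight-line program on Boolean registers $z_1,\dots,z_q$, with $q\ge3$. An instruction is either an assignment $z_a:=\phi(z_b,z_c)$ with $a\notin\{b,c\}$, or a test that aborts unless $z_a=1$. Its *postcondition* is $z_a=\phi(z_b,z_c)$ or $z_a=1$, respectively. We arrange that every scratch register is written before it is read. The partial map on $\{0,1\}^q$ then also has exactly $\beta$ periodic orbits.

By repeating the last instruction, make the length $L=2\ell+2\ge4$. Let $p_1,\dots,p_L$ be the lattice points on the boundary of $[0,\ell]\times[0,1]$, in cyclic order. Put $d=q+2$. The graph $Q\subset\mathbb R^2\times\mathbb R^q$ has vertices $(p_j,z)$ with $z\in\{0,1\}^q$, and two kinds of straight edges.

- If $z$ satisfies postcondition $j$, an edge goes from $(p_j,z)$ to $(p_{j+1},z)$.
- If instruction $j$ assigns to $z_a$ and its postcondition fails, an edge goes from $(p_j,z)$ to the vertex obtained by flipping $z_a$.

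Edges meet only at vertices, and no edge is listed twice. Every vertex has outdegree at most one, so the first Betti number counts directed cycles. A flip is always followed by an advance of $j$. Directed cycles therefore correspond to periodic orbits of the program, and there are $\beta$ of them.

Over each point of $\mathbb R^2$, the fiber of $Q$ is defined by conditions on at most three registers each. Thus $Q$ is the intersection of the preimages of its projections $Q_J\subset\mathbb R^2\times\mathbb R^J$, for $|J|=3$. Each $Q_J$ is a closed union of cells in a rectangular subdivision of $\mathbb R^5$ with $O(\ell)$ cells, and can be read from the program. Its complement is the union of the open stars of the other cells. These stars are open boxes, and we let $\mathcal B$ consist of their preimages. ∎

Let $\Delta$ be the nerve of $\mathcal B$. Pairwise intersecting boxes have a common point, so $\Delta$ is flag. The nerve theorem and Alexander duality give
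$$\widetilde H_i(\Delta)\cong\widetilde H_i(\mathbb R^d\setminus Q)\cong H^{d-1-i}(Q).$$
Therefore
$$\widetilde H_i(\Delta)=0\quad(i<d-2),\qquad\dim\widetilde H_{d-2}(\Delta)=\beta.\tag{1}$$

### 3.2 Controlling the links

For a complex $\Gamma$ on a vertex set $V$, define a complex $\Gamma^{[m]}$ on $[m]\times V$. A set of pairs is a face if its first coordinates, called *colors*, are distinct, and its second coordinates form a face of $\Gamma$. Second coordinates may repeat.

**Lemma 3.2.** *The projection $\Gamma^{[m]}\to\Gamma$ induces an isomorphism on $H_i$ for $i\le m-2$.*

*Proof.* The empty case is trivial. If $\Gamma$ is a simplex, then $\Gamma^{[m]}$ is a join of $m$ nonempty discrete sets, so it has no reduced homology below degree $m-1$. Otherwise $\Gamma$ is a union of two proper subcomplexes. The construction preserves unions and intersections, so the claim follows by induction from Mayer–Vietoris and the five lemma. ∎

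Put $\Sigma=\Delta^{[d]}$. Number its vertices $1,\dots,n$, where $n=d|\mathcal B|$. Let $\theta_c(x)$ be the sum of the variables of color $c$, and let $\lambda\ge1$ be the number of facets.

**Proposition 3.3.** *The complex $\Sigma$ is flag, and its non-edges can be listed in polynomial time. The forms $\theta_1,\dots,\theta_d$ are a system of parameters for $K[\Sigma]$, and*
$$\operatorname{depth}K[\Sigma]=d-\beta,\qquad\dim_KK[\Sigma]/(\theta)=\lambda+\beta.$$

*Proof.* The first sentence follows from the description of $\Delta$. Every face extends to one using all $d$ colors, by repeating a second coordinate. If $i$ has color $c$, then $x_i\theta_c=x_i^2$ in $K[\Sigma]$. Hence $\theta$ is a system of parameters.

If a nonempty face $G$ projects to $\sigma$, its link is $(\operatorname{star}\sigma)^{[d-|G|]}$. A closed star is a cone, so Lemma 3.2 gives the hypothesis of Theorem 2.2. The same lemma shows that (1) holds for $\Sigma$. Now apply Theorem 2.2. ∎

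## 4 Embedded points on irreducible curves

### 4.1 Boolean identities

Let $e_1,\dots,e_n$ be variables. Let $\mathcal G$ consist of $e_ie_j$ for the non-edges of $\Sigma$, together with $1-\theta_c(e)$ for $c\in[d]$. Put
$$\chi=\prod_{g\in\mathcal G}(1-g),\qquad\eta=1-\chi.$$
On $\{0,1\}^n$, the polynomial $\chi$ is the indicator function of the facets, in every characteristic.

Call an integer polynomial *null* if we can write it in polynomial time as $\sum_ia_i(e_i^2-e_i)$, with the $a_i$ given by circuits of polynomial formal degree.

**Lemma 4.1.** *The polynomials $g\chi$ for $g\in\mathcal G$, the polynomial $\eta\chi$, and the polynomial $\eta\cdot\chi(\eta e_1,\dots,\eta e_n)$ are null.*

*Proof.* The identity
$$e_ie_j(1-e_ie_j)=-e_j^2(e_i^2-e_i)-e_i(e_j^2-e_j)$$
handles $g=e_ie_j$. For $g=1-\theta_c$, write $\chi=\theta_c\chi'$. Then
$$g\chi=-\sum_i(e_i^2-e_i)\chi'-\sum_{i\ne j}e_ie_j\chi',$$
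where $i$ and $j$ have color $c$. Each factor $1-e_ie_j$ occurs in $\chi'$, so the first identity applies again.

Enumerating $\mathcal G$ gives $\eta=\sum_jg_j\prod_{l<j}(1-g_l)$, so $\eta\chi$ is null. Finally, each $g(e)-g(\eta e)$ is an explicit multiple of $1-\eta=\chi$. Replacing the factors of $\chi$ one at a time expresses $\chi(\eta e)-\chi(e)$ as an explicit multiple of $\chi$. Multiplying by $\eta$ proves the last claim. ∎

### 4.2 The curve

Let $N$ be an odd positive integer, to be chosen below. With $e_0=1$, define
$$B=K[t,e_1,\dots,e_n]\big/\big(e_i^2-e_i-t^Ne_{i-1}:i\in[n]\big).$$

**Lemma 4.2.** *The ring $B$ is a domain, and it is free of rank $2^n$ over $K[t]$.*

*Proof.* It is a tower of $n$ monic quadratic extensions, which gives freeness. Choose successive roots $e_i$ in an algebraic closure of $K(t)$, and extend the valuation at infinity, with $v(t)=-1$. By induction $v(t^Ne_{i-1})<0$, so $2v(e_i)=-N+v(e_{i-1})$. Thus $v(e_i)=-N(1-2^{-i})$.

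Since $N$ is odd, $v(e_n)$ has denominator $2^n$. The roots therefore generate a field of degree at least $2^n$. So $B\otimes_{K[t]}K(t)$ is that field, and $B$ embeds in it. ∎

Let $S=K[t,u,y_1,\dots,y_n,w_1,\dots,w_n]$. Define a $K[t]$-algebra map $\pi:S\to B$ by
$$u\mapsto\eta,\qquad y_i\mapsto te_i,\qquad w_i\mapsto\eta e_i.$$
At $t=0$, this sends all facets to the origin and keeps the other Boolean points apart. We prescribe the fiber at $t=0$ by the following list $\mathcal F$:
$$u^2-u,\qquad(1-u)w_i,\qquad w_i^2-w_i,\qquad u\chi(w),\tag{2}$$
$$uy_i,\qquad y_iy_j\ \ (\{i,j\}\text{ a non-edge}),\qquad\theta_c(y).\tag{3}$$

**Lemma 4.3.** $\dim_KS/(t,\mathcal F)=2^n+\beta$.

*Proof.* Split the algebra using the idempotent $u$. Where $u=0$ we have $w=0$, and the factor is $K[\Sigma]/(\theta)$, of dimension $\lambda+\beta$. Where $u=1$ we have $y=0$, and the factor is the ring of functions on the $2^n-\lambda$ Boolean points with $\chi(w)=0$. ∎

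**Lemma 4.4.** *For a suitable polynomially bounded odd $N$, one can construct in polynomial time integer circuits $G_F$, for $F\in\mathcal F$, with $\pi(F-tG_F)=0$. For $F=uy_i$ we may take $G_F=w_i$.*

*Proof.* In $B$, a null polynomial $\sum a_i(e_i^2-e_i)$ equals $t^Na$, where $a=\sum a_ie_{i-1}$. If $N$ exceeds the formal degree of $a$, this is $t\,\pi(G)$ for $G=t^{N-1}a(y/t)$.

The images of the polynomials (2) are
$$-\eta\chi,\qquad\eta\chi e_i,\qquad\eta^2(e_i^2-e_i)-\eta\chi e_i,\qquad\eta\cdot\chi(\eta e).$$
All are null by Lemma 4.1. For (3) we have
$$\begin{aligned}
\pi(uy_i)&=t\,\pi(w_i),\\
\pi(y_iy_j)&=t\,\pi(w_iy_j)+t^2\chi e_ie_j,\\
\pi(\theta_c(y))&=t\,\pi(\theta_c(w)+1-u)-t\chi\,(1-\theta_c(e)).
\end{aligned}$$
The two remainder terms are powers of $t$ times null polynomials. None of the certificates depends on $N$. We choose $N$ larger than the formal degrees of all the resulting polynomials $a$, and of $\chi$. ∎

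Let $I\subset S$ be generated by the polynomials $F-tG_F$, together with
$$t\big(y_i^2-ty_i-t^{N+1}y_{i-1}\big)\quad(i\in[n]),\qquad t\big(t^N(1-u)-t^N\chi(y/t)\big),\tag{4}$$
where $y_0=t$.

**Proposition 4.5.** *The set $Z(I)$ is an irreducible curve, and $S/I$ is reduced away from the origin. The ideal $I$ is prime if and only if $\beta=0$.*

*Proof.* Put $R=S/I$. Every generator of $I$ lies in $\ker\pi$, so there is a map $R\to B$. Let $R'$ be its image and $\mathfrak n$ its kernel.

After inverting $t$, the equations (4) and $uy_i-tw_i$ already form a presentation of $B[1/t]$. Hence $R[1/t]=B[1/t]$, and a power of $t$ kills $\mathfrak n$. It also follows that the domain $R'\subseteq B$ is free of rank $2^n$ over $K[t]$. Thus the sequence
$$0\to\mathfrak n/t\mathfrak n\to R/tR\to R'/tR'\to0$$
is exact. Since $R/tR=S/(t,\mathcal F)$, Lemma 4.3 gives
$$\dim_K\mathfrak n/t\mathfrak n=\beta.$$
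As a power of $t$ kills $\mathfrak n$, we have $\mathfrak n=0$ if and only if $\beta=0$.

The points of $Z(I)$ with $t=0$ were listed in the proof of Lemma 4.3. Each is the image of a Boolean point of $\operatorname{Spec}B$. So $Z(I)$ is the irreducible curve defined by $R'$, and $\mathfrak n$ is the nilradical of $R$. Finally, $R/tR$ is reduced away from the origin. Hence $\mathfrak n/t\mathfrak n$, and with it $\mathfrak n$, is supported at the origin. ∎

## 5 Ideals with four generators

### 5.1 A syzygy module

Let $m_1,\dots,m_\mu$ be the monomials of the non-edges of $\Sigma$. The Taylor resolution of $K[\Sigma]$ has, in position $i$, a basis indexed by the $i$-subsets $F\subseteq[\mu]$. Its differential is
$$\partial[F]=\sum_{j\in F}\pm\frac{m_F}{m_{F\setminus j}}\,[F\setminus j],\qquad m_F=\operatorname{lcm}(m_j:j\in F).$$
Let $S_0=K[x]/(\theta)$. This is a polynomial ring in $\nu=n-d\ge5$ variables, and we write $\mathfrak m$ for the ideal of its origin. Let $C_\bullet$ be the Taylor resolution tensored with $S_0$. Only $C_0,\dots,C_3$ enter the reduction, and they have polynomial rank. Put
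$$M=\operatorname{im}(\partial_3)\subseteq C_2,\qquad\rho=\binom{\mu-1}{2}\ge4.$$

**Lemma 5.1.** *Away from the origin, $0\to M\to C_2\to C_1\to C_0\to0$ is an exact sequence of vector bundles, and $M$ has rank $\rho$. At the origin $M$ has depth at least two, with equality if and only if $\beta=1$.*

*Proof.* We have $H_i(C_\bullet)=\operatorname{Tor}_i^{K[x]}(K[\Sigma],S_0)$, which is the Koszul homology of $\theta$ on $K[\Sigma]$. By Proposition 3.3, it is supported at the origin and vanishes for $i\ge2$. Moreover, $H_1\ne0$ exactly when $\beta=1$. This proves the first sentence and shows that $M=\ker\partial_2$.

A kernel of a map between free modules has depth at least two here, and
$$H^2_{\mathfrak m}(M)\cong H^0_{\mathfrak m}(\operatorname{coker}\partial_2)=H_1(C_\bullet).$$
The last equality holds because $(\operatorname{coker}\partial_2)/H_1$ embeds in $C_0$. ∎

### 5.2 The four polynomials

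Let $X$ be a matrix of new variables, of size $\operatorname{rank}C_3\times(\rho-3)$. Let $Y_1,\dots,Y_4$ be matrices of new variables, of size $(\rho-2)\times\operatorname{rank}C_2$. In this section $S=S_0[X,Y_1,\dots,Y_4]$.

The columns of $\sigma=\partial_3X$ lie in $M_S=M\otimes S$. Away from $Z(\mathfrak m)$, they form a generic $\rho\times(\rho-3)$ matrix in any local frame of $M$. They therefore define an exact sequence
$$0\to S^{\rho-3}\to M_S\to\overline M\to0.\tag{5}$$
Let $\Omega$ be the open set where $x\ne0$ and these columns are independent. Its complement has codimension at least four, and $\overline M$ is a vector bundle of rank three on $\Omega$.

**Lemma 5.2.** *The module $\overline M$ is reflexive. For a prime $\mathfrak p$ of height at least three, $\operatorname{depth}\overline M_{\mathfrak p}=2$ if and only if $\beta=1$ and $\mathfrak p=\mathfrak mS$.*

*Proof.* At primes of height at most three, $\overline M$ is free. At a prime $\mathfrak p$ of larger height, (5) identifies the local cohomology of $\overline M_{\mathfrak p}$ and $(M_S)_{\mathfrak p}$ in degrees at most two. The latter module is free unless $\mathfrak p\supseteq\mathfrak m$. In that case its depth is $\operatorname{depth}M_{\mathfrak m}+\operatorname{ht}(\mathfrak p/\mathfrak mS)$.

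Lemma 5.1 now gives the second assertion. It also gives $\operatorname{depth}\overline M_{\mathfrak p}\ge\min(2,\operatorname{ht}\mathfrak p)$ for every $\mathfrak p$, which implies reflexivity. ∎

Define four linear functionals on $M_S$ by
$$\varphi_j(v)=\det\big(Y_j\,[\,\sigma\mid v\,]\big).$$
They vanish on the columns of $\sigma$, so they define a map $\Phi:\overline M\to S^4$.

The exact sequence of Lemma 5.1 gives a trivialization $\omega$ of $\bigwedge^\rho M$ away from the origin. Then $\omega(\sigma\wedge\cdot)$ trivializes $\bigwedge^3\overline M$ on $\Omega$. Let $f_1,\dots,f_4$ be the signed maximal minors of $\Phi$ with respect to this trivialization. They are regular on $\Omega$, and hence are polynomials. They satisfy $\sum f_j\varphi_j=0$. Put $J=(f_1,\dots,f_4)$.

**Lemma 5.3.** *Exactly one prime $\mathfrak q$ of height at most two contains $J$. It has height two, and $J_{\mathfrak q}=\mathfrak qS_{\mathfrak q}$.*

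*Proof.* It suffices to work on $\Omega$. Locally in $(x,X)$, extend $\sigma$ to a frame of $M$, and then to a frame of $C_2$. In this frame write $Y_j=[P_j\mid Q_j\mid *]$, where $P_j$ has $\rho-3$ columns and $Q_j$ has three. The entries of these blocks are independent coordinates. Row $j$ of $\Phi$ is $c_jQ_j$, where $c_j$ is the vector of signed maximal minors of $P_j$.

Where all $c_j$ are nonzero, $(Q_1,\dots,Q_4)\mapsto\Phi$ is a surjection of vector bundles over a smooth irreducible base. The maximal minors of a generic $4\times3$ matrix define an integral scheme of codimension two. Its preimage is therefore integral of codimension two. These preimages surject onto their charts in $(x,X)$, and any two charts meet. So they glue to one integral scheme.

Each remaining locus $\{c_j=0\}$ is irreducible of codimension two. At its generic point the other three rows of $\Phi$ are independent, so $f_j\ne0$ there. Thus it meets $Z(J)$ in codimension at least three. ∎

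**Proposition 5.4.** *If $\beta=0$, then $J=\mathfrak q$ is prime. If $\beta=1$, then $J$ has radical $\mathfrak q$ and the single embedded prime $\mathfrak mS$.*

*Proof.* Consider the map $\overline M\to\ker(f:S^4\to S)$ induced by $\Phi$. At a prime of height at most one, $\overline M$ is free and some $f_j$ is a unit, so the map is an isomorphism there. Both modules are reflexive. The map is therefore an isomorphism, and
$$0\to\overline M\to S^4\to S\to S/J\to0$$
is exact. For a prime $\mathfrak p$ of height at least three, it follows that
$$H^0_{\mathfrak p}\big((S/J)_{\mathfrak p}\big)\cong H^2_{\mathfrak p}\big(\overline M_{\mathfrak p}\big).$$
By Lemma 5.2, such a prime is associated to $J$ exactly when $\beta=1$ and $\mathfrak p=\mathfrak mS$. This prime has height $\nu>4$, so it is not minimal over $J$. Lemma 5.3 accounts for all other associated primes. ∎

### 5.3 Constructing the circuit

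**Lemma 5.5.** *The polynomials $f_1,\dots,f_4$ have polynomial degree. An integer circuit for them, independent of the characteristic, can be constructed in polynomial time.*

*Proof.* Let $m_1$ be the product of two variables of the same color. Let $x^0$ assign $1$ and $-1$ to them, and $0$ to all other variables. Then $\theta(x^0)=0$.

Write $C_i=C_i^+\oplus C_i^-$, according to whether a basis subset contains $1$ or not. The block $C_i^+\to C_{i-1}^-$ of $\partial_i$ is diagonal, and its entries are signed divisors of $m_1$. Its determinant $D_i$ therefore equals $\pm1$ at $x^0$.

Where $m_1\ne0$, the summands $C_2^+$ and $C_1^+$ split the sequence of Lemma 5.1. For a list $U$ of $\rho$ elements of $M$, this gives
$$\omega(U)=\pm\frac{D_1}{D_2}\det(U^-),$$
where $U^-$ is the projection of $U$ to $C_2^-$.

Let $v_1,v_2,v_3$ be the images under $\partial_3$ of three basis vectors of $C_3^+$. By definition,
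$$f_j=\pm\frac{D_2\,\det\big(\varphi_a(v_b)\big)_{a\ne j,\ b\le3}}{D_1\,\det\big([\,\sigma\mid v_1\mid v_2\mid v_3\,]^-\big)}.$$
The numerator and denominator have polynomial degree and circuits of polynomial size [Ber84]. Let $X^0$ select the other $\rho-3$ basis vectors of $C_3^+$. The denominator equals $\pm1$ at $(x^0,X^0)$, so the division can be eliminated as in Section 2.3. ∎

## 6 Algorithms for primality testing

### 6.1 Polynomial space in every characteristic

The next lemma follows the linear algebra approach of [KM96]. Its coefficient field is a rational function field in polynomially many variables, over $\mathbb Q$ or over a finite field of at most exponential size.

**Lemma 6.1.** *Fix $\kappa$. Let $J$ be an ideal in polynomially many variables, with generators of exponential size and $\dim J\le\kappa$. In polynomial space one can:*

1. *compute a monic Gröbner basis, with expressions for its elements in terms of the generators;*
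2. *compute normal forms of polynomials of exponential size, for a degree order;*
3. *decide whether such a polynomial $h$ is a nonzerodivisor modulo $J$.*

*Proof.* Let $b$ be the exponential bound of Theorem 2.4. The echelon basis of the span of the monomial multiples of the generators, up to degree $b$, is a Gröbner basis. For a degree order, division shows that each element of $J$ of degree at most $D$ is in the span of the multiples up to degree $D+b$. So normal forms are also found by linear algebra.

The ideal $J+(1-zh)$ has dimension at most $\kappa$. Eliminating $z$ gives generators of $J:h^\infty$. The element $h$ is a nonzerodivisor exactly when they all lie in $J$. ∎

**Proposition 6.2.** *The following procedure runs in polynomial space. It decides primality whenever every embedded prime of $I$ has dimension at least $\dim I-\kappa$.*

*Procedure and proof.* We may assume that $I\subseteq S=k[x_1,\dots,x_n]$ is generated in degree at most two. Put $\delta=2^n$. For $T\subseteq[n]$, let $I_T$ be the extension of $I$ to $k(x_T)[x_i:i\notin T]$, and let $A_T$ be the quotient by $I_T$.

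*Step 1: the dimension.* Reject if $I=(1)$. Otherwise compute $r=\dim I=\max\{|T|:A_T\ne0\}$, using Theorem 2.4(1).

*Step 2: a smooth open set.* For $|T|=r$, the algebra $A_T$ is finite-dimensional. Search for such a $T$ with $A_T\ne0$ and nondegenerate trace form. Reject if there is none. This is correct because the coordinates of an integral variety over $K$ contain a separating transcendence basis.

Compute a monic Gröbner basis of $I_T$, with its expressions in terms of the generators. Let $h\in k[x_T]$ be the product of all their denominators and of the numerator of the trace discriminant. It has exponential size. Division by the monic basis shows that $(S/I)_h$ is free over $k[x_T]_h$ on the standard monomials. Let $\varrho$ be its rank. The discriminant is a unit, so this extension is étale.

Put $P=\ker(S\to A_T)=I:h^\infty$. This ideal is radical, also over $K$, and $W=Z(P)$ is a union of $r$-dimensional components of $Z(I)$. So $\deg W\le\delta$. The ideal $I$ is prime over $K$ exactly when $W$ is irreducible and $h$ is a nonzerodivisor modulo $I$.

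Compute the space $P_{\le\delta}$ of elements of degree at most $\delta$. To do so, take normal forms in $A_T$, clear denominators and compare coefficients.

*Step 3: irreducibility of $W$.* Find a point $a\in k'^{\,r}$ of polynomial bit size with $h(a)\ne0$. Here $k'$ is $\mathbb Q$ or an extension of $\mathbb F_p$ of polynomial degree. With a second set of variables $x'$, put
$$E=k'[x']/(I(x'),\,x'_T-a),\qquad E'=E[x]\big/\big(I(x),\ (x_i-x'_i)^{\delta^2+1}:i\in[n]\big).$$
Both algebras have Krull dimension zero. By Lemma 6.1 we can compute the dimension of the kernel of
$$E\otimes_kS_{\le\delta}\to E'.$$

Over $K$, this map splits as a direct sum over the $\varrho$ points $\xi$ of $\operatorname{Spec}E$. Near $\xi$, the ideal $I$ defines a single smooth component $W_\xi$ of $W$. By Section 2.5, the kernel at $\xi$ is the space of polynomials of degree at most $\delta$ vanishing on $W_\xi$. This space contains $P_{\le\delta}\otimes K$, and its zero set is $W_\xi$.

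Hence the total kernel has dimension $\varrho\dim P_{\le\delta}$ exactly when $W$ is irreducible. Reject otherwise.

*Step 4: other components.* Now $W$ is the zero set of $P_{\le\delta}$. For each basis element $g$ of this space, test whether $I+(1-zg)=(1)$. If a test fails, then $Z(I)\ne W$, and we reject. Otherwise $P=\sqrt I$. By the promise, every associated prime of $I$ now has dimension at least $r-\kappa$. Extending from $k$ to $K$ does not change these dimensions.

*Step 5: embedded primes.* For each $U\subseteq[n]$ of size $\max(r-\kappa,0)$, we have $\dim I_U\le\kappa$. Accept if and only if $h$ is a nonzerodivisor modulo every proper $I_U$.

Localization preserves nonzerodivisors, so a prime ideal is accepted. Conversely, suppose that $h$ lies in an associated prime $\mathfrak p$ of $I$. Since $\dim\mathfrak p\ge r-\kappa$, some such $x_U$ is algebraically independent modulo $\mathfrak p$. Then $\mathfrak p$ extends to an associated prime of $I_U$, and the test fails.

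Each step composes constantly many polynomial space computations, and the searches over $T$, $a$ and $U$ reuse space. ∎

### 6.2 An interactive proof for three generators

**Proposition 6.3.** *Assume GRH. Non-primality of $I=(f_1,f_2,f_3)\subseteq\mathbb C[x]$, for inputs of polynomial degree, is in AM.*

*Proof.* If $I$ is proper, its height $c$ is at most three. Arthur determines $c$, or finds that $Z(I)$ is empty, by restricting to random affine subspaces of dimension at most three. Each restricted system is solved in polynomial time. The empty case and the case $c=0$ are immediate.

Put $r=n-c$ and $R=\mathbb C[x]/I$. After a random linear change of coordinates, $R$ is finite over $\mathbb C[x_1,\dots,x_r]$. Polynomially many random bits make the error in these choices exponentially small; see the lemmas on hyperplane sections and Noether normalization in [GOS25, §2].

If $I$ is prime, then $R$ is equidimensional and Cohen–Macaulay. Indeed, $I$ is principal when $c=1$ and a complete intersection when $c=3$. When $c=2$, Theorem 2.3 applies at each point.

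The ring $R$ is equidimensional and Cohen–Macaulay exactly when it is projective over $\mathbb C[x_1,\dots,x_r]$. This holds exactly when the function
$$\ell(b)=\dim_{\mathbb C}R/(x_1-b_1,\dots,x_r-b_r)$$
is constant on $\mathbb C^r$. Each fiber is defined by polynomials of polynomial degree in at most three variables. By Theorem 2.4 and Gaussian elimination, $\ell(b)$ is computable from $b$ with polynomially many arithmetic operations and zero tests. The statement that $\ell(b)\ne\ell(b')$ for some $b,b'$ therefore reduces in polynomial time to solvability of an integer polynomial system over $\mathbb C$ [BSS89].

Merlin now chooses one of the two protocols of Theorem 2.1. He either proves that $\ell$ is not constant, or runs the non-primality protocol with dimension $r$.

If $I$ is not prime, the first option succeeds when the Cohen–Macaulay promise fails, and the second succeeds when it holds. If $I$ is prime, then $\ell$ is constant and the promise holds, so both options fail with high probability. The protocol has constantly many rounds, and hence lies in AM. ∎

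### 6.3 Proof of main theorems

Theorems 1.3 and 1.5 are Propositions 6.2 and 6.3.

*Proof of Theorem 1.2.* For any $\Lambda\in\mathrm{PSPACE}$, Proposition 4.5 gives an ideal of dimension one that is prime exactly when the input word lies in $\Lambda$. It has the stated geometric properties, and its circuit is constructed in polynomial time by Lemma 4.4. Adding gate variables makes the generators have degree at most two. Membership in PSPACE is Theorem 1.3 with $\kappa=1$. ∎

*Proof of Theorem 1.4.* By Proposition 5.4, the ideal $J$ is prime exactly when the input word lies in $\Lambda$. That proposition and Lemma 5.3 give the geometric properties. Lemma 5.5 gives the circuit. ∎

## 7 Conclusion & open problems

A single embedded prime makes primality testing PSPACE-hard, even when the geometry of the zero set is known in advance. For curves this is the exact complexity, in every characteristic. Our hard curves are radical exactly when they are prime, so the promise of radicality in [GOS25] is also PSPACE-hard to check in dimension one.

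Our results do not settle the following questions.

- Does Hilbert's Nullstellensatz over $\overline{\mathbb F}_p$ lie in the polynomial hierarchy, as asked in [GOS25]? Can Theorem 1.3 be improved to CH for radical ideals in positive characteristic?
- Can primality of three polynomials of polynomial degree be tested in randomized polynomial time?
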